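\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}

\title{Dimension in place of sample size: central limit theorems for sub-Gaussian quadratic forms and Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove central limit theorems in which the large parameter is the effective dimension and the number of summands may be as small as two. Let $Y,Y'$ be independent isotropic sub-Gaussian vectors in $\R^p$, with arbitrary dependence among their coordinates, and put $\xi=\langle Y,Y'\rangle/\sqrt p$. Every limit law of $\xi$ as $p\to\infty$ is a Gaussian scale mixture, and
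\[
\sup_x|\P(\xi\le x)-\Phi(x)|\le C\bigl(|\E\xi^4-3|+p^{-1/2}\bigr).
\]
Both terms are sharp. These facts follow from a Berry--Esseen theorem, with a mixed normal limit, for all off-diagonal quadratic forms in independent sub-Gaussian vectors. Now consider a sum of $n\ge2$ i.i.d.\ vectors that are sub-Gaussian relative to their covariance. Let the sum have covariance $\Sigma$ with $\|\Sigma\|=1$, and put $r=\tr\Sigma$, $v=\tr\Sigma^2$. We obtain a mixed normal approximation over all balls with error $C(v^{-1/2}+e^{-cn})$ and no upper bound on the dimension. Dimension also replaces Cram\'er's condition: if $v\ge C\log n$ and $r^2/v\le n^{1-\epsilon}$, the Edgeworth series approximates the probabilities of centered balls with the optimal error $C/(n\sqrt v)$. All these statements fail under a directional fourth-moment condition alone. The proof combines a Gaussian representation of sub-Gaussian vectors with analytic continuation in a correlation parameter.
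\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be i.i.d.\ centered random vectors in $\R^p$ and let $S_n=\sum_iX_i$. Normalize $\Sigma=\Var(S_n)$ by $\|\Sigma\|=1$, and write
\[
r=\tr\Sigma,\qquad v=\tr\Sigma^2 .
\]
Both numbers are effective dimensions, and $1\le v\le r$. We study the probability that $S_n$ falls in a Euclidean ball, with explicit dependence on $n$, $r$ and $v$.

For centered balls in fixed dimension, Esseen~\cite{Es} proved that the error of Gaussian approximation is $O(n^{-p/(p+1)})$. Bentkus and G\"otze~\cite{BG} reached $O(n^{-1})$ for $p\ge9$, and G\"otze and Zaitsev~\cite{GZ} did so for $p\ge5$. Naumov, Samsonov, Spokoiny and Ulyanov~\cite{NSSU} recently proved the sharp bound $Cr/n$, assuming a directional fourth-moment condition, $r\le Cv$ and $v\ge6$. Their paper is our starting point.

Dimension is an obstacle in this theory, which has two limits. First, it needs $r=o(n)$, a restriction that cannot be removed for the Gaussian approximant \cite{FK,NSSU}. Second, it stops at the order $1/n$. Lattice summands can produce atoms of that size, so higher-order expansions traditionally require a smoothness condition of Cram\'er's type \cite{BR}.

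When the dimension exceeds $n$, one treats the off-diagonal part $\sum_{i\ne j}\langle X_i,X_j\rangle$ separately. Its asymptotic normality is known when $n\to\infty$ as well \cite{dJ,BS,CQ}. For fixed $n$, limit theorems rely on weak dependence among the coordinates \cite{HMN}. For quadratic forms in independent scalar variables there are Berry--Esseen bounds \cite{GT} and fourth moment theorems \cite{dJ}; see also \cite{NP}.

The basic case $n=2$ concerns one inner product $\langle Y,Y'\rangle$. If $Y'$ is uniform on a sphere, this is the problem of typical marginals. The limit is then a Gaussian scale mixture governed by the length of $Y$ \cite{Su,DF,vW}, and it is Gaussian when $Y$ is isotropic and log-concave \cite{Kl}. Jiang, Lee and Vempala~\cite{JLV} conjectured a central limit theorem for the inner product of two log-concave vectors and related it to the Kannan--Lov\'asz--Simonovits conjecture. Their conjecture was proved by Liu~\cite{Li}. Rao and Yehudayoff~\cite{RY} obtained anticoncentration for vectors drawn from sufficiently large subsets of the discrete cube.

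The standard model in effective-rank statistics is instead a sub-Gaussian vector. Such a vector may be discrete, and it need not satisfy a thin-shell or Poincar\'e inequality. Its definition only bounds the tails of one-dimensional marginals. Van Handel~\cite{vH}, extending Talagrand's comparison theorem, showed that it is dominated in convex order by a multiple of a Gaussian vector. Building on Song~\cite{So}, Hua, Song and Tudose~\cite{HST} found a coupling for this domination with uniformly log-concave conditional laws, and used it to solve Talagrand's convexity problem. These two results are the main external inputs of the present paper.

\paragraph*{Contributions}
We show that for sub-Gaussian vectors a large effective dimension is by itself a source of normality, and that both limits of the classical theory can be passed.
\begin{itemize}
\item Every off-diagonal quadratic form in independent sub-Gaussian vectors is approximately a Gaussian scale mixture. When the conditional variance is nondegenerate, the Kolmogorov error is of order $v^{-1/2}$ (Theorem~\ref{thm:main}).
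\item For two vectors, the Kolmogorov distance to the normal law is comparable to the excess kurtosis, up to $O(v^{-1/2})$ (Theorem~\ref{thm:fourth}).
\item Ball probabilities have a mixed normal approximation for all $n\ge2$ and all $r$ (Theorem~\ref{thm:balls}).
\item The lattice obstruction drops from $1/n$ to $1/(n\sqrt v)$. Edgeworth expansions hold to that accuracy without any smoothness assumption (Theorem~\ref{thm:edge}).
\end{itemize}
To our knowledge, even the qualitative statement that inner products of sub-Gaussian vectors have only Gaussian scale mixtures as limits is new.

\section{Main results}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms. The pairing $\langle u,y\rangle=u^\top y$ is bilinear, also for complex vectors. The Kolmogorov distance is $d_K$. The letter $N$ denotes a standard normal variable independent of everything else. Positive constants $c,C$ depend only on $K$ below, unless further dependence is indicated.

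\begin{assumption}\label{A1}
The vectors $Y_1,\dots,Y_n$ are independent and centered. For some $K\ge1$, all $i$ and all real $u$,
\[
\E e^{\langle u,Y_i\rangle}\le e^{K^2|u|^2/2}.
\]
\end{assumption}

\begin{assumption}\label{A2}
The $Y_i$ are identically distributed in $\R^p$ with identity covariance, and $X_i=\Sigma^{1/2}Y_i/\sqrt n$ with $\|\Sigma\|=1$.
\end{assumption}

Under \eqref{A1}, Section~\ref{sec:rep} attaches to each $Y_i$ a random symmetric matrix $\Lambda_i$, a hidden covariance. The pairs $(Y_i,\Lambda_i)$ are independent, and they are identically distributed if the $Y_i$ are. With an absolute constant $c_0\ge1$,
\begin{equation}\label{eq:Lam}
0\preceq\Lambda_i\preceq L^2\Id,\qquad \E\Lambda_i=\Var(Y_i),\qquad L=c_0K .
\end{equation}
These matrices do not depend on the quadratic form considered next.

Let $\mathbf A=(A_{ij})$ be a real symmetric block matrix with $A_{ii}=0$, and let $v\ge1$ satisfy
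\begin{equation}\label{eq:norm}
\|\mathbf A\|\le1,\qquad \sum_{i<j}\|A_{ij}\|_{\HS}^2\le v .
\end{equation}
For $I\subset\{1,\dots,n\}$ put
\begin{gather*}
Q=\sum_{i<j}Y_i^\top A_{ij}Y_j,\qquad V_{ij}=\tr(A_{ij}^\top\Lambda_iA_{ij}\Lambda_j),\\
V=\sum_{i<j}V_{ij},\qquad V_I=\sum_{i\in I,\;j\notin I}V_{ij}.
\end{gather*}

\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{eq:norm}. Let $D=\sum_if_i(Y_i)$ with arbitrary real measurable $f_i$.

\textup{(i)} For all real $s$,
\[
\bigl|\E e^{is(D+Q)/\sqrt v}-\E e^{is(D+\sqrt VN)/\sqrt v}\bigr|\le C|s|(1+|s|)^5v^{-1/2}.
\]

\textup{(ii)} For every $I$ and every $\delta\in(0,1]$,
\[
d_K\bigl(D+Q,\;D+\sqrt V\,N\bigr)\le C_\delta v^{-1/2}+\P(V_I<\delta v).
\]
The constants do not depend on $n$, the dimensions, or the $f_i$.
\end{theorem}

The next statement involves no hidden variables.

\begin{theorem}\label{thm:fourth}
Let $Y_1,Y_2$ satisfy \eqref{A1} and have identity covariances. Let $\|A\|=1$ and $v=\|A\|_{\HS}^2$. Put $\xi=Y_1^\top AY_2$ and $\kappa=v^{-2}\E\xi^4-3$. Then
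\[
c|\kappa|-Cv^{-1/2}\le d_K(\xi/\sqrt v,\,N)\le C\bigl(|\kappa|+v^{-1/2}\bigr).
\]
\end{theorem}

We return to balls. From now on in this section, $v=\tr\Sigma^2$. For $a\in\R^p$ let
\[
D_a=|a|^2+\sum_i\bigl(|X_i|^2-2\langle a,X_i\rangle\bigr),\qquad
V=\frac1{n^2}\sum_{i<j}\tr(\Sigma\Lambda_i\Sigma\Lambda_j).
\]

\begin{theorem}\label{thm:balls}
Assume \eqref{A1}, \eqref{A2} and $n\ge2$. Let $\kappa$ be the excess kurtosis of $\langle X_1,X_2\rangle$. Then
\begin{align}
\sup_ad_K\bigl(|S_n-a|^2,\;D_a+2\sqrt V\,N\bigr)&\le C\bigl(v^{-1/2}+\min\{e^{-cn},|\kappa|/n\}\bigr),\label{eq:balls}\\
d_K\Bigl(\frac{|S_n|^2-D_0}{\sqrt{2v(1-1/n)}},\;N\Bigr)&\le C\bigl(v^{-1/2}+|\kappa|/n\bigr).\label{eq:ustat}
\end{align}
\end{theorem}

To state the last result we recall the Edgeworth series \cite{BR}. Let $q_l(u)$ be the homogeneous part of degree $l$ of $\log\E e^{\langle u,Y_1\rangle}$. Define polynomials $P_j$ and $\Pi$ by
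\[
\exp\Bigl\{\sum_{l\ge3}\theta^{l-2}q_l(u)\Bigr\}=\sum_{j\ge0}\theta^jP_j(u),\qquad \Pi=\sum_{j<k}n^{-j/2}P_j .
\]
Let $\nu_{n,k}$ be the signed measure with Laplace transform $e^{\langle u,u\rangle/2}\Pi(u)$, and put $\mathsf E_{n,k}(x)=\nu_{n,k}\{y:y^\top\Sigma y\le x\}$.

\begin{theorem}\label{thm:edge}
Assume \eqref{A1}, \eqref{A2} and $n\ge2$.

\textup{(i)} For all $a$ and $x$,
\[
\P\bigl(x\le|S_n-a|^2\le x+1/n\bigr)\le\frac C{n\sqrt v}+Ce^{-cv}+Ce^{-cn}.
\]

\textup{(ii)} Let $0<\epsilon\le1$ and $k\ge8/\epsilon$. There is $C=C(K,\epsilon,k)$ such that, if $v\ge C\log n$ and $r^2/v\le n^{1-\epsilon}$, then
\[
\sup_x\bigl|\P(|S_n|^2\le x)-\mathsf E_{n,k}(x)\bigr|\le\frac C{n\sqrt v}.
\]
\end{theorem}

When $r\asymp v$, as in \cite{NSSU}, part (ii) covers $\log n\lesssim r\lesssim n^{1-\epsilon}$.

\paragraph*{Confidence balls and further directions}
Let $Z_1,\dots,Z_n$ be i.i.d.\ with mean $\theta$ and covariance $\Gamma$, and suppose that the standardized observations satisfy \eqref{A1}. Let $\overline Z$ be the sample mean, $\widehat\Gamma$ the unbiased sample covariance, and $z_{1-\alpha}$ the normal quantile. With $X_i=(Z_i-\theta)/\sqrt n$ we have
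\[
n|\overline Z-\theta|^2-\tr\widehat\Gamma=\frac n{n-1}\bigl(|S_n|^2-D_0\bigr).
\]
By \eqref{eq:ustat}, the ball
\[
\Bigl\{u:\ n|\overline Z-u|^2\le\tr\widehat\Gamma+z_{1-\alpha}\sqrt{2n\tr(\Gamma^2)/(n-1)}\Bigr\}
\]
covers $\theta$ with probability $1-\alpha+O(v^{-1/2}+|\kappa|/n)$, where $v=\tr(\Gamma^2)/\|\Gamma\|^2$. It uses a single population parameter. If $v$ is large and $\kappa$ is small, two observations suffice. We do not treat the estimation of $\tr(\Gamma^2)$ or of the Edgeworth coefficients.

\section{Discussion}\label{sec:disc}
Part (i) of Theorem~\ref{thm:main} needs no nondegeneracy. Take $n$ fixed, $A_{ij}=a_{ij}\Id$ and $p\to\infty$. It shows that the normalized off-diagonal Gram entries $\langle Y_i,Y_j\rangle/\sqrt p$ are asymptotically conditionally independent centered normal variables, with variances $\tr(\Lambda_i\Lambda_j)/p$.

Unlike in the theory of typical marginals, these variances are not determined by the lengths of the vectors. The next example shows this. It also shows that the last term in Theorem~\ref{thm:main}(ii) cannot be dropped.

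\begin{proposition}\label{prop:mix}
For each odd $p\ge3$ there is an isotropic vector $Y$ in $\R^p$, satisfying \eqref{A1} with $K=\sqrt2$, with the following properties. As $p\to\infty$, $|Y|^2/p\to1$ in probability. If $Y'$ is an independent copy, then $\langle Y,Y'\rangle/\sqrt p$ converges in law to $\frac12\delta_0+\frac12\mathcal N(0,2)$. Moreover, $\langle Y,Y'\rangle$ is at Kolmogorov distance at least $1/8$ from every Gaussian scale mixture.
\end{proposition}

The rates $v^{-1/2}$ and $1/(n\sqrt v)$ are attained by the simplest lattice law.

\begin{proposition}\label{prop:rad}
Let $Y_i$ be uniform on $\{-1,1\}^p$ and $\Sigma=\Id$, so that $K=1$, $r=v=p$ and $\kappa=-2/p$. Then $\langle Y_1,Y_2\rangle$ is at Kolmogorov distance at least $c/\sqrt p$ from every Gaussian scale mixture. For every $n$, $|S_n|^2$ has an atom of mass at least $1/(10n\sqrt p)$.
\end{proposition}

Assumption \eqref{A1} is stronger than the fourth-moment condition of \cite{NSSU}. This is unavoidable, because under their condition dimension has no smoothing effect.

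\begin{proposition}\label{prop:RM}
For each $p=4^m$, $m\ge1$, there is a centered isotropic law on $\{-1,1\}^p$ such that i.i.d.\ vectors $Y_i$ with this law have the following properties.

\textup{(i)} $\E\langle u,Y_1\rangle^4\le3|u|^4$ for all $u$.

\textup{(ii)} $\langle Y_1,Y_2\rangle/\sqrt p$ is integer-valued and has excess kurtosis $-2/p$. It is at Kolmogorov distance at least $1/48$ from every Gaussian scale mixture.

\textup{(iii)} With $\Sigma=\Id$, $|S_n|^2$ has an atom of mass at least $1/(10n)$ for every $n$.
\end{proposition}

Thus $1/n$ is the true barrier in every dimension for the class of \cite{NSSU}, while $1/(n\sqrt v)$ is the true barrier for sub-Gaussian laws in the range of Theorem~\ref{thm:edge}(ii). The three propositions are proved in Section~\ref{sec:ex}.

The matrices $\Lambda_i$ are obtained by an existence argument, and the dependence of the constants on $K$ is not optimized. Theorem~\ref{thm:edge}(ii) does not cover $v=o(\log n)$. In particular, we do not address the question about $v=5$ raised in \cite{NSSU}.

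\section{Proofs of the main results}

\paragraph*{Role of the analytic continuation}
For analytic test functions, a sub-Gaussian vector can be replaced by $Z+H$. Here $Z$ is a circular complex Gaussian vector, and $H$ is conditionally Gaussian with a covariance that depends on $\operatorname{Re}Z$. The obstacle to mixed normality of a bilinear form is the interaction between the two complex parts. We give this interaction its own coefficient $\sigma$. For real $\sigma$ it merely correlates two real Gaussian vectors, so probabilistic estimates apply. The maximum principle carries these estimates to the imaginary value that we need. The resulting bound holds up to frequencies of constant order, and no geometry of numbers is used.

\subsection{Gaussian representations and the bilinear estimate}\label{sec:rep}
Let $\gamma$ be the standard Gaussian measure. A \emph{Gaussian representation} of a random vector $Y$ in $\R^p$ is a random $1$-Lipschitz map $T:\R^p\to\R^p$ such that
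\[
Y=\int T\,d\gamma,\qquad T(G)\sim\gamma\quad\text{for }G\sim\gamma\text{ independent of }T .
\]
Put $\Lambda(T)=\Id-\Var(T(G)\mid T)$. The Gaussian Poincar\'e inequality gives $0\preceq\Lambda(T)\preceq\Id$. The law of total variance gives $\E\Lambda(T)=\Var(Y)$. The direct sum of independent representations represents the concatenated vector, and its matrix $\Lambda$ is block diagonal.

\begin{lemma}\label{lem:rep}
Under \eqref{A1}, on an extension of the probability space, the vectors $Y_i/L$ have independent Gaussian representations $T_i$.
\end{lemma}

This is a reformulation of results in \cite{vH,HST}; see Appendix~\ref{app:A}. We set $\Lambda_i=L^2\Lambda(T_i)$, which gives \eqref{eq:Lam}. Replacing $Y_i$ by $Y_i/L$ divides $Q$ by $L^2$ and $V$ by $L^4$. Hence in Sections~\ref{sec:rep}--\ref{sec:cut} we may assume that $T_i$ represents $Y_i$ itself. Then $0\le V\le v$, and unindexed constants are absolute.

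A \emph{weight} is a measurable complex function of modulus at most one. The key estimate is the following; it is proved in Appendix~\ref{app:B}.

\begin{proposition}\label{prop:key}
Let $T,T'$ be independent Gaussian representations of $Y,Y'$, with matrices $\Lambda,\Lambda'$. Let $\|A\|\le1$, $\|A\|_{\HS}^2\le v$ and $v\ge1$. Put
\[
\xi=Y^\top AY',\qquad V=\tr(A^\top\Lambda A\Lambda').
\]
Let $z,\lambda\in\mathbb C$ satisfy $|z|\le c$ and $\operatorname{Re}\lambda\le1/v$, and write $s=|z|\sqrt v$, $\ell=|\lambda|v$. Then for all weights $w=w(T)$ and $w'=w'(T')$,
\begin{equation}\label{eq:key}
\bigl|\E\bigl[ww'e^{\lambda V}\bigl(e^{z\xi-z^2V/2}-1\bigr)\bigr]\bigr|
\le C|z|(1+s^4+\ell)\,e^{C_1(|z|^{1/2}s^2+|z|\ell)} .
\end{equation}
\end{proposition}

\subsection{From two blocks to many}
We combine decoupling with a differential equation for the characteristic function, in the manner of Stein and Tikhomirov~\cite{Ti}.

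\begin{lemma}\label{lem:many}
Assume \eqref{eq:norm}, and let $W=\prod_iw_i(T_i)$ be a product of weights. For real $|t|\le c$ and $s=|t|\sqrt v$,
\[
\bigl|\E\bigl[W\bigl(e^{itQ}-e^{-t^2V/2}\bigr)\bigr]\bigr|\le C|t|(1+s)^5e^{C_2|t|^{1/2}s^2}.
\]
\end{lemma}

\begin{proof}
For $\theta$ between $0$ and $t$ let $\omega_\theta=We^{i\theta Q-(t^2-\theta^2)V/2}$. We must bound $\E\omega_t-\E\omega_0$, and
\[
\frac d{d\theta}\E\omega_\theta=i\,\E[(Q-i\theta V)\omega_\theta].
\]
Put $\xi_I=\sum_{i\in I,j\notin I}Y_i^\top A_{ij}Y_j$. A uniformly random subset $I$ separates any given pair with probability $1/2$. So $Q-i\theta V$ is twice the average over $I$ of $\xi_I-i\theta V_I$.

Fix $I$. The factors of $\omega_\theta$ that involve only indices in $I$ form a weight $w$. Those involving only indices in $I^c$ form a weight $w'$. Therefore $\E[(\xi_I-i\theta V_I)\omega_\theta]$ is the derivative at $z=i\theta$ of
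\[
\E\bigl[ww'e^{-t^2V_I/2}\bigl(e^{z\xi_I-z^2V_I/2}-1\bigr)\bigr].
\]
Apply Proposition~\ref{prop:key} to the two concatenated vectors, with $\lambda=-t^2/2$. On the disc $|z-i\theta|\le cv^{-1/2}$ we have $|z|\le(1+s)v^{-1/2}$, and also $|z|\le2|t|$ if $s\ge1$. On this disc the displayed function is thus at most $Cv^{-1/2}(1+s)^5e^{C|t|^{1/2}s^2}$ in modulus. Cauchy's estimate bounds its derivative at the center by $C(1+s)^5e^{C|t|^{1/2}s^2}$. Integrate in $\theta$.
\end{proof}

We may assume $C_2\ge C_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $t=s/\sqrt v$. If $|t|\le c$ and $|s|\le v^{1/10}$, then $|t|^{1/2}s^2\le1$, and Lemma~\ref{lem:many} applies with $W=e^{itD}$. Otherwise $|s|(1+|s|)^5v^{-1/2}$ is bounded below by a positive constant, and the claim is trivial.
\end{proof}

\subsection{A cutoff and the Kolmogorov bound}\label{sec:cut}
We need to restrict attention to the event $V_I\ge\delta v$. This event depends on both sides of the partition, so its indicator is not a product of weights. We replace it by an entire function.

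\begin{lemma}\label{lem:cut}
Let $\delta\in(0,1]$ and $v\ge1$. There is a function $\chi_v:\R\to[0,1]$ with
\begin{equation}\label{eq:chi}
\chi_v\ge1-2e^{-c_\delta v}\ \text{ on }[\delta,1],\qquad \chi_v\le e^{-c_\delta v}\ \text{ on }[0,\delta/4],
\end{equation}
and with the following property. For $|t|\le c_\delta$ and $s=|t|\sqrt v$, the function $h_t(x)=\chi_v(x)e^{-s^2x/2}$ equals $\int\widehat h_t(\mu)e^{i\mu x}d\mu$, where
\begin{equation}\label{eq:hhat}
(1+s)^5e^{C_2|t|^{1/2}s^2}\int|\widehat h_t(\mu)|(1+|\mu|)e^{C_2|t\mu|}\,d\mu\le C_\delta e^{-\delta s^2/8}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with values in $[0,1]$, supported in $[\delta/2,3]$ and equal to one on $[3\delta/4,2]$. Put
\[
\chi_v(x)=\E\chi(x+bN/\sqrt v),\qquad b=4C_2/\sqrt\delta .
\]
The Gaussian tail bound gives \eqref{eq:chi}.

Let $\phi$ be the density of $bN/\sqrt v$. Then $h_t$ is the convolution of $\chi(x)e^{-s^2x/2}$ and $\phi(x)e^{-s^2x/2}$. Integrate by parts four times in the Fourier transform of the first factor, and compute that of the second. This gives
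\[
|\widehat h_t(\mu)|\le\frac{C_\delta}{(1+|\mu|)^4}\exp\Bigl\{-\frac{\delta s^2}4+\frac{b^2t^2s^2}8-\frac{b^2\mu^2}{2v}\Bigr\}.
\]
Now $C_2|t\mu|-b^2\mu^2/(2v)\le C_2^2s^2/(2b^2)=\delta s^2/32$. Choose $c_\delta$ so small that $b^2t^2/8+C_2|t|^{1/2}\le\delta/32$. Then \eqref{eq:hhat} follows.
\end{proof}

In the setting of Proposition~\ref{prop:key}, apply \eqref{eq:key} with $z=it$ and $\lambda=i\mu/v$, and integrate against $\widehat h_t(\mu)$. For $|t|\le c_\delta$ we obtain
\begin{equation}\label{eq:top}
\bigl|\E\bigl[ww'\bigl(\chi_v(V/v)e^{it\xi}-h_t(V/v)\bigr)\bigr]\bigr|\le C_\delta|t|e^{-\delta s^2/8}.
\end{equation}
Together with \eqref{eq:chi} and \eqref{eq:hhat}, this also gives, for $|t|\le c_\delta$,
\begin{equation}\label{eq:decay}
|\E[ww'e^{it\xi}]|\le C_\delta e^{-c_\delta t^2v}\qquad\text{if }V\ge\delta v\text{ on }\{ww'\ne0\}.
\end{equation}

We use the following form of Esseen's inequality \cite[Chapter~V, Theorem~1]{Pe}. Let $F_1$ be bounded and nondecreasing, let $F_2$ have bounded variation, and let both vanish at $-\infty$. Denote their Fourier--Stieltjes transforms by $\widehat F_1,\widehat F_2$. Then for every $U>0$,
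\begin{equation}\label{eq:esseen}
\sup|F_1-F_2|\le C\int_{-U}^U|\widehat F_1-\widehat F_2|\,\frac{dt}{|t|}+C\sup_{|y-y'|\le C/U}|F_2(y)-F_2(y')|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $x=V_I/v\in[0,1]$ and
\[
F_1(y)=\E[\chi_v(x)\mathbf 1\{D+Q\le y\}],\qquad F_2(y)=\E[\chi_v(x)\mathbf 1\{D+\sqrt VN\le y\}].
\]
By \eqref{eq:chi}, the distance to be bounded is at most
\[
\sup|F_1-F_2|+\P(V_I<\delta v)+2e^{-c_\delta v}.
\]
Write $Q=\xi_I+Q'+Q''$ and $V=V_I+V'+V''$. One prime refers to pairs inside $I$, and two primes to pairs inside $I^c$. For $|t|\le c_\delta$ we pass from $\widehat F_1$ to $\widehat F_2$ in three steps.

First, \eqref{eq:top} replaces $\widehat F_1(t)$ by $\E[h_t(x)e^{it(D+Q'+Q'')}]$.

Second, write $h_t(x)=\int\widehat h_t(\mu)e^{i\mu x}d\mu$ and condition on $(T_j)_{j\notin I}$. Then $x$ is a sum of functions of the individual $T_i$, $i\in I$. So $e^{i\mu x+it(D+Q'')}$ is a product of weights. Lemma~\ref{lem:many} replaces $e^{itQ'}$ by $e^{-t^2V'/2}$.

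Third, condition on $(T_i)_{i\in I}$ and replace $e^{itQ''}$ by $e^{-t^2V''/2}$ in the same way. The result is $\widehat F_2(t)$.

By \eqref{eq:top} and \eqref{eq:hhat}, each step costs at most $C_\delta|t|e^{-\delta t^2v/8}$. With $U=c_\delta$, the integral in \eqref{eq:esseen} is therefore at most $C_\delta v^{-1/2}$.

On $\{x\ge\delta/4\}$ we have $V\ge\delta v/4$, so the conditional density of $D+\sqrt VN$ is at most $C_\delta v^{-1/2}$. On the complement, $\chi_v(x)\le e^{-c_\delta v}$. Hence the last term of \eqref{eq:esseen} is also at most $C_\delta v^{-1/2}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:fourth} and~\ref{thm:balls}}
We return to the original normalization \eqref{eq:Lam}. If $0\le W\le L^4$ and $\E W=1$, then
\begin{equation}\label{eq:taylor}
d_K(\sqrt WN,N)\le C\Var W .
\end{equation}
Indeed, $w\mapsto\P(\sqrt wN\le y)$ differs from its tangent at $w=1$ by at most $C(w-1)^2$, uniformly in $y$. This follows from Taylor's formula for $w\ge1/2$ and from boundedness for $w<1/2$.

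\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
Put $W=V/v$, so that $\E W=1$. Proposition~\ref{prop:key} with $w=w'=1$ and $\lambda=z^2/2$ gives, after rescaling,
\[
|\E e^{z\xi}-\E e^{z^2V/2}|\le Cv^{-1/2}\qquad\text{for }|z|\le cv^{-1/2}.
\]
Cauchy's estimate for the fourth derivative at zero yields $|\E\xi^4-3\E V^2|\le Cv^{3/2}$. That is,
\begin{equation}\label{eq:kurt}
|\kappa-3\Var W|\le Cv^{-1/2}.
\end{equation}
Since $\P(W<1/2)\le4\Var W$, the upper bound follows from Theorem~\ref{thm:main}(ii), \eqref{eq:taylor} and \eqref{eq:kurt}.

For the lower bound, integrate Theorem~\ref{thm:main}(i) against the normal density in $s$. This gives $|\E e^{-\xi^2/(2v)}-\E(1+W)^{-1/2}|\le Cv^{-1/2}$. By strong convexity on $[0,L^4]$, we have $\E(1+W)^{-1/2}\ge2^{-1/2}+c\Var W$. The function $e^{-y^2/2}$ has total variation $2$, and $\E e^{-N^2/2}=2^{-1/2}$. Hence
\[
2d_K(\xi/\sqrt v,N)\ge c\Var W-Cv^{-1/2}.
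\]
Apply \eqref{eq:kurt} again.
\end{proof}

Assume \eqref{A2}. For a set $J$ of $m$ indices let $\overline\Lambda_J=m^{-1}\sum_{i\in J}\Lambda_i$. Call $J$ \emph{good} if
\[
\|\Sigma^{1/2}(\overline\Lambda_J-\Id)\Sigma^{1/2}\|_{\HS}\le\sqrt v/4 .
\]
The matrices $\Sigma^{1/2}(\Lambda_i-\Id)\Sigma^{1/2}$ are independent and centered, with Hilbert--Schmidt norm at most $L^2\sqrt v$. Hoeffding's inequality in Hilbert space \cite{Pin} gives the first bound below, and Cauchy--Schwarz gives the second:
\begin{equation}\label{eq:good}
\begin{gathered}
\P(J\text{ is not good})\le2e^{-m/(32L^4)},\\
\tr(\Sigma\overline\Lambda_J\Sigma\overline\Lambda_{J'})\ge v-v/2-v/16\ge v/3\quad\text{if }J,J'\text{ are good}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We have $|S_n-a|^2=D_a+2Q$ with $A_{ij}=\Sigma/n$ for $i\ne j$, and \eqref{eq:norm} holds. Put $W_{ij}=\tr(\Sigma\Lambda_i\Sigma\Lambda_j)/v$. Then $\E W_{ij}=1$, and \eqref{eq:kurt} gives $\Var W_{ij}\le|\kappa|+Cv^{-1/2}$.

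Take $I=\{1,\dots,\lfloor n/2\rfloor\}$. Let $W_I$ be the average of $W_{ij}$ over $i\in I$, $j\notin I$, and let $W$ be the average over all $i<j$. Terms with no common index are independent, so
\[
\Var W_I+\Var W\le C\bigl(|\kappa|+v^{-1/2}\bigr)/n .
\]
Also $V_I\ge\frac29vW_I$. We bound $\P(W_I<1/3)$ by $4e^{-cn}$ using \eqref{eq:good}, and by $C\Var W_I$ using Chebyshev's inequality. Theorem~\ref{thm:main}(ii) with $\delta=2/27$ proves \eqref{eq:balls}. Since $4V=2v(1-1/n)W$, the same theorem with $D=0$, together with \eqref{eq:taylor}, proves \eqref{eq:ustat}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}

\begin{lemma}\label{lem:high}
Under \eqref{A1} and \eqref{A2} there is $c_*>0$ such that, for all $a$ and all $|t|\le c_*n$,
\[
\bigl|\E e^{it|S_n-a|^2/2}\bigr|\le Ce^{-c\min(t^2,1)v}+Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $m=\lfloor c_1n/\max(|t|,1)\rfloor$, where $c_1\le1/4$ is small enough for \eqref{eq:decay} to apply below. If $c_*$ is small, then $m$ is large. In particular, the probability in \eqref{eq:good} is at most $\min(1/2,e^{-cm})$, and
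\[
\tfrac12c_1\min(|t|,1)\le|t|m/n\le c_1 .
\]
Form two lists, each containing at least $n/(4m)$ sets of $m$ indices, with all the sets disjoint. Outside an event of probability $2e^{-cn}$, each list contains a good set.

Split the remaining event according to the positions $k,l$ of the first good sets $J,J'$ in the two lists. Condition on the $T_i$ with $i\notin J\cup J'$. Then
\[
e^{it|S_n-a|^2/2}\,\mathbf 1\{J,J'\text{ good}\}=ww'e^{i(tm/n)\xi},\qquad
\xi=\frac1m\sum_{i\in J,\,j\in J'}Y_i^\top\Sigma Y_j,
\]
where $w$ and $w'$ are weights depending on $J$ and on $J'$, respectively. The matrix of $\xi$ has operator norm one and squared Hilbert--Schmidt norm $v$. Its variance parameter is $\tr(\Sigma\overline\Lambda_J\Sigma\overline\Lambda_{J'})$, which is at least $v/3$ on $\{ww'\ne0\}$. After rescaling by $L$, \eqref{eq:decay} bounds the conditional expectation by $Ce^{-c\min(t^2,1)v}$. The probability that all earlier sets in the two lists are not good is at most $2^{2-k-l}$. Sum over $k$ and $l$.
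\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By Esseen's concentration inequality \cite[Chapter~III]{Pe}, the probability in (i) is at most
\[
\frac Cn\int_0^{c_*n}\bigl|\E e^{it|S_n-a|^2/2}\bigr|\,dt .
\]
So (i) follows from Lemma~\ref{lem:high}.

In (ii), constants may depend on $\epsilon$ and $k$. Since $v\le r^2/v\le n$ and $v\ge C\log n$, we may assume that $v$ and $n$ are large. Put
\[
\varphi(t)=\E e^{it|S_n|^2/2},\qquad \psi(t)=\int e^{ity^\top\Sigma y/2}\,\nu_{n,k}(dy).
\]
The function $\mathcal L(u)=\E e^{\langle u,Y_1\rangle}$ satisfies $|\mathcal L(u)-1|\le1/2$ for complex $|u|\le c$. Cauchy's estimates give $|q_l(u)|\le(C|u|)^l$ and $|\nabla q_3(u)|\le C|u|^2$. Write $a_l=n^{1-l/2}q_l(u)$. Then $n^{-j/2}P_j(u)$ is the coefficient of $\theta^j$ in $\exp\sum_{l\ge3}\theta^{l-2}a_l$.

Let $\zeta\sim\gamma$ and $u=\sqrt{it}\,\Sigma^{1/2}\zeta$. Since $\E e^{\langle u,y\rangle}=e^{ity^\top\Sigma y/2}$, Fubini's theorem gives, for $|t|\le c$,
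\begin{equation}\label{eq:HS}
\varphi(t)=\E\,\mathcal L(u/\sqrt n)^n,\qquad \psi(t)=\E\,e^{\langle u,u\rangle/2}\Pi(u).
\end{equation}
Note that $|e^{\langle u,u\rangle/2}|=1$.

\emph{Step 1. Decay of $\psi$.} Absorbing the exponential in \eqref{eq:HS} into the Gaussian density gives
\begin{equation}\label{eq:psi}
\psi(t)=\det(\Id-it\Sigma)^{-1/2}\,\E\,\Pi(R^{1/2}\zeta),\qquad R=it\Sigma(\Id-it\Sigma)^{-1}.
\end{equation}
Both sides are real-analytic in $t$, so this holds for all real $t$. We have $\|R\|\le1$ and $\E|R^{1/2}\zeta|^2\le|t|r$. Put $\eta=(1+|t|r)/\sqrt n$, and evaluate the $a_l$ at $R^{1/2}\zeta$.

For $l\ge4$ we have $l/2\le l-2$, so $\|a_l\|_{L^q}\le C_{q,l}\,\eta^{l-2}$. The polynomial $a_3$ is odd in $\zeta$, and its gradient is at most $Cn^{-1/2}|R^{1/2}\zeta|^2$. The Gaussian Poincar\'e inequality in $L^q$ therefore gives $\|a_3\|_{L^q}\le C_q\eta$. By H\"older's inequality, $\E|\Pi(R^{1/2}\zeta)|\le C(1+\eta)^k$.

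Now $\eta\le1+|t|\sqrt v$. Also $|\det(\Id-it\Sigma)|\ge(1+t^2)^{v/2}$, by concavity of the logarithm. Using Bernoulli's inequality, for $v\ge4k$ we get
\begin{equation}\label{eq:psidecay}
|\psi(t)|\le C(1+|t|\sqrt v)^k(1+t^2)^{-v/4}\le C(1+t^2)^{-v/8}.
\end{equation}
In particular, $\mathsf E_{n,k}$ has a derivative bounded by $C/\sqrt v$.

\emph{Step 2. Low frequencies.} Let $|t|\le t_0=(C_3v^{-1}\log n)^{1/2}$, where $C_3$ is chosen in Step~3. The hypothesis $v\ge C\log n$ makes $t_0$ as small as we wish. Put
\[
\rho=n^{1/2-\epsilon/4},\qquad \eta_0=\rho/\sqrt n=n^{-\epsilon/4},\qquad \mathcal G=\{|u|^2\le\rho\},
\]
with $u$ as in \eqref{eq:HS}. Then $t_0r=o(\rho)$. Both integrands in \eqref{eq:HS} are at most $Ce^{K^2|u|^2}$. So the complement of $\mathcal G$ contributes at most
\[
Ce^{-\rho}\,\E e^{(K^2+1)|u|^2}\le Ce^{-\rho+Ct_0r}\le Ce^{-\rho/2}.
\]

On $\mathcal G$ we have $|a_l|\le(C\eta_0)^{l-2}$ for $l\ge4$. As a set of values of $\zeta$, $\mathcal G$ is symmetric and convex, and on it $a_3$ is odd and $C\eta_0$-Lipschitz. Extend its real and imaginary parts to odd Lipschitz functions on $\R^p$. Gaussian concentration then gives $\E[e^{|a_3|/\eta_0}\mathbf 1_{\mathcal G}]\le C$.

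On the circle $|\theta|=c/\eta_0$ we have $|\exp\sum_l\theta^{l-2}a_l|\le Ce^{|a_3|/\eta_0}$. Cauchy's bound for the Taylor remainder at $\theta=1$ gives, on $\mathcal G$,
\[
\bigl|\mathcal L(u/\sqrt n)^n-e^{\langle u,u\rangle/2}\Pi(u)\bigr|\le C\eta_0^ke^{|a_3|/\eta_0}.
\]
Since $k\ge8/\epsilon$, we conclude that $|\varphi-\psi|\le Cn^{-2}$ for $|t|\le t_0$.

For $|t|r\le1$, the definition of $\varphi$ and \eqref{eq:psi} also give $|\varphi-1|+|\psi-1|\le C|t|r$. Using this bound for $|t|r\le n^{-2}$, we obtain
\[
\int_0^{t_0}|\varphi-\psi|\,\frac{dt}t\le Cn^{-2}\log n .
\]

\emph{Step 3. High frequencies.} Choose $C_3$ large. Lemma~\ref{lem:high} and \eqref{eq:psidecay} give $|\varphi|+|\psi|\le Cn^{-2}$ for $t_0\le|t|\le c_*n$. This range contributes at most $Cn^{-2}\log n$ to the integral. By \eqref{eq:esseen} with $U=c_*n$, the total error is at most $Cn^{-2}\log n+C/(n\sqrt v)$. Since $v\le n$, this proves (ii).
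\end{proof}

\section{Proofs of the propositions from Section~\ref{sec:disc}}\label{sec:ex}
A Gaussian scale mixture has no atom outside the origin. So a law with an atom of mass $\alpha$ at a nonzero point is at Kolmogorov distance at least $\alpha/2$ from all such mixtures.

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
Take $Y=(\varepsilon,\sqrt2\,\beta G_1,\sqrt2\,(1-\beta)G_2)$. Here $\varepsilon$ is a random sign, $\beta$ is Bernoulli$(1/2)$, the $G_j$ are standard Gaussian in $\R^{(p-1)/2}$, and all four are independent. Isotropy, \eqref{A1} and $|Y|^2/p\to1$ are immediate. If $\beta=\beta'$, the normalized inner product tends to $\mathcal N(0,2)$. Otherwise the inner product equals $\varepsilon\varepsilon'$, which produces an atom of mass $1/4$ at $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rad}]
The inner product is a sum of $p$ independent signs. It has excess kurtosis $-2/p$ and a nonzero atom of mass at least $c/\sqrt p$. Next, $|S_n|^2$ takes values in $n^{-1}\mathbb Z$, with mean $p$ and variance $2p(1-1/n)$. By Chebyshev's inequality, half of its mass lies on at most $4n\sqrt p+1$ points.
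\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RM}]
We use the second-order Reed--Muller code; the facts recalled here are classical \cite[Chapter~15]{MS}. Index the coordinates by $x\in\mathbb F_2^{2m}$. Put $Y(x)=(-1)^{f(x)}$, where $f$ is a uniformly random polynomial of degree at most two.

Any three distinct points of $\mathbb F_2^{2m}$ are affinely independent. So, given four distinct points, some product of two affine functions equals $1$ at the first and vanishes at the other three. Hence the coordinates of $Y$ are four-wise independent signs. This gives isotropy and (i).

The inner product $\xi=\langle Y_1,Y_2\rangle$ has the law of $\sum_x(-1)^{f(x)}$, so $\E\xi^4=3p^2-2p$. The square of this sum is either $0$ or $2^dp$, where $d$ is the dimension of the radical of the alternating form associated with $f$. Since $d$ is even, $\xi\in\sqrt p\,\mathbb Z$. Also $\P(\xi\ne0)\ge(\E\xi^2)^2/\E\xi^4\ge1/3$ and $\P(|\xi|\ge4\sqrt p)\le1/16$. Thus one of six nonzero values has mass at least $1/24$, which proves (ii).

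Finally, $|S_n|^2$ takes values in $n^{-1}\sqrt p\,\mathbb Z$ and has variance at most $2p$. Half of its mass therefore lies on at most $4n+1$ points.
\end{proof}

\appendix
\section{Gaussian representations}\label{app:A}
Write $X\le_{\rm cx}X'$ if $\E f(X)\le\E f(X')$ for all convex $f$. Let $G\sim\gamma$. We use three known results.
\begin{enumerate}
\item If $Y$ satisfies \eqref{A1}, then $Y\le_{\rm cx}c_0KG$ with an absolute constant $c_0$ \cite[Theorem~1.1]{vH}.
\item Let $X$ be finitely supported, with $X\le_{\rm cx}(1-\epsilon)G$ for some $\epsilon>0$. Then $X$ and $G$ can be coupled so that, given $X=x$, the vector $G$ has mean $x$ and a log-concave density with respect to $\gamma$ \cite[Proposition~3.3]{HST}.
\item A probability measure with a log-concave density with respect to $\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map \cite{Ca}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
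Let $X=Y_i/L$, so that $X\le_{\rm cx}G$. Take finite $\sigma$-fields $\mathcal F_k$ increasing to $\sigma(X)$, and put $X_k=(1-1/k)\E[X\mid\mathcal F_k]$. By results 2 and 3, each $X_k$ has a Gaussian representation $T^{(k)}$.

We have $|T^{(k)}(0)|\le|X_k|+\sqrt p$. By the Arzel\`a--Ascoli theorem, the laws of the $T^{(k)}$ are tight in the Polish space of $1$-Lipschitz maps with locally uniform convergence. The maps $T\mapsto\int T\,d\gamma$ and $(T,y)\mapsto T(y)$ are continuous, and $X_k\to X$ in $L^1$. So any limit in law represents a vector distributed as $X$. Sampling it conditionally on $\int T\,d\gamma=Y_i/L$, independently for each $i$, gives the $T_i$.
\end{proof}

The next lemma uses the It\^o representation of a Lipschitz image of a Gaussian vector, as in \cite{So,HST}. Martingale embeddings were applied to the central limit theorem in \cite{EMZ}.

\begin{lemma}\label{lem:mart}
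Let $T$ be a Gaussian representation of $Y$, and let $\Lambda=\Lambda(T)$. On an extension of the probability space there are a standard Gaussian vector $g$ and a random matrix $0\preceq\widetilde\Lambda\preceq\Id$ with the following properties. For all $u\in\mathbb C^p$,
\begin{equation}\label{eq:expmart}
\E\bigl[e^{\langle u,g\rangle-\langle u,u\rangle/2+\langle u,\widetilde\Lambda u\rangle/2}\bigm|T\bigr]=e^{\langle u,Y\rangle}.
\end{equation}
For every deterministic symmetric $R$ with $\|R\|\le1$ and every real $|\mu|\le c$,
\begin{equation}\label{eq:conc}
\E\exp\{\mu\tr R(\widetilde\Lambda-\Lambda)\}\le\exp\{C\mu^2\|R\|_{\HS}^2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion independent of $T$, and put $g=T(B_1)$. From now on condition on $T$. The martingale $M_\tau=\E[g\mid B_\tau]-Y$, $0\le\tau\le1$, has the form $\int_0^\tau J\,dB$. Here $J$ is an average of Jacobian matrices of $T$, so $\|J\|\le1$. Put $\widetilde\Lambda=\Id-[M]_1$, where $[M]$ is the matrix quadratic variation. Then $\E\widetilde\Lambda=\Lambda$. The process $\exp\{\langle u,M_\tau\rangle-\frac12\langle u,[M]_\tau u\rangle\}$ is a martingale, because $[M]$ is bounded. This is \eqref{eq:expmart}.

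For real $u$, the same martingale gives $\E e^{\langle u,M_\tau\rangle}\le e^{|u|^2/2}$. Integrating over a Gaussian $u$, we get
\begin{equation}\label{eq:quad}
\E e^{\nu|RM_\tau|^2}\le e^{2\nu\|R\|_{\HS}^2},\qquad 0\le\nu\le1/4 .
\end{equation}
By It\^o's formula,
\[
\tr R(\Lambda-\widetilde\Lambda)=\bigl(M_1^\top RM_1-\E M_1^\top RM_1\bigr)-2\int_0^1M_\tau^\top R\,dM_\tau .
\]
The first term is a centered function $f$ of $B_1$ with $|\nabla f|\le2|RM_1|$. The Maurey--Pisier inequality \cite{Pis} gives $\E e^{\mu f}\le\E e^{\pi^2\mu^2|\nabla f|^2/8}$. The stochastic integral $\mathcal I$ has quadratic variation at most $\int_0^1|RM_\tau|^2d\tau$, and $\E e^{\mu\mathcal I}\le(\E e^{2\mu^2[\mathcal I]})^{1/2}$. Now \eqref{eq:conc} follows from \eqref{eq:quad}, Jensen's inequality and Cauchy--Schwarz.
\end{proof}

\section{The bilinear estimate}\label{app:B}
We prove Proposition~\ref{prop:key}. Step~3 below has the same flavor as the polynomial method in communication complexity \cite{Ra}. There, too, a factorization of a kernel controls how its mean varies with the correlation of the two inputs.

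\paragraph*{Step 1. An analytic family.}
Apply Lemma~\ref{lem:mart} independently to $T$ and $T'$. Put
\[
\mathbf g=(g,g'),\qquad \mathbf L=\operatorname{diag}(\widetilde\Lambda,\widetilde\Lambda'),\qquad \mathbf A=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}.
\]
Then $\mathbf g$ is standard Gaussian, $\|\mathbf A\|\le1$ and $\|\mathbf A\|_{\HS}^2\le2v$. Let $\mathbf g_1,\mathbf g_2$ be standard Gaussian vectors independent of each other and of all the above. Set
\[
\mathbf Z=(Z,Z')=\mathbf g+i\mathbf g_1,\qquad \mathbf H=(H,H')=\mathbf L^{1/2}\mathbf g_2,
\]
and define
\begin{gather*}
\mathcal E(z,\sigma)=\exp\bigl\{\sigma Z^\top AZ'+z\,(Z^\top AH'+H^\top AZ'+H^\top AH')\bigr\},\\
F(z,\sigma,\lambda)=\E\bigl[ww'e^{\lambda V}\mathcal E(z,\sigma)\bigr].
\end{gather*}
Fix a small absolute constant $c$. For $|z|,|\sigma|\le3c$, the variable $\mathcal E$ is dominated by $\exp\{Cc(|\mathbf g|^2+|\mathbf g_1|^2+|\mathbf g_2|^2)\}$, which is integrable. So $F$ is holomorphic, and Fubini's theorem applies in what follows.

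By \eqref{eq:expmart}, $\E[e^{\langle u,Z+H\rangle}\mid T]=e^{\langle u,Y\rangle}$, and likewise for the primed variables. Since $\mathcal E(z,z)=e^{z(Z+H)^\top A(Z'+H')}$, applying these two identities in turn gives
\begin{equation}\label{eq:diag}
F(z,z,\lambda)=\E[ww'e^{\lambda V}e^{z\xi}].
\end{equation}

\paragraph*{Step 2. Real $\sigma$.}
Let $\sigma$ be real and $|z|,|\sigma|\le3c$. Put $\mathbf C=\Id+\sigma\mathbf A$, and let $m_\sigma$ be the density of $\mathcal N(0,\mathbf C)$ with respect to $\gamma$. Completing the square gives, for every complex vector $a$,
\[
\E_{\mathbf g_1}e^{\sigma\mathbf Z^\top\mathbf A\mathbf Z/2+a^\top\mathbf Z}=m_\sigma(\mathbf g)\,e^{a^\top\mathbf C^{-1}\mathbf g-a^\top\mathbf C^{-1}a/2}.
\]
Take $a=z\mathbf A\mathbf H$, multiply by $e^{z\mathbf H^\top\mathbf A\mathbf H/2}$, and integrate over $\mathbf g_2$. This yields
\[
\E_{\mathbf g_1,\mathbf g_2}\mathcal E=m_\sigma(\mathbf g)\exp\Bigl\{\frac12\sum_{k\ge1}\frac{\tr\mathbf J^k}k+\frac{z^2}2\mathbf b^\top(\Id-\mathbf J)^{-1}\mathbf b\Bigr\},
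\]
where
\[
\mathbf J=\mathbf L^{1/2}(z\mathbf A-z^2\mathbf A\mathbf C^{-1}\mathbf A)\mathbf L^{1/2},\qquad
\mathbf b=\mathbf L^{1/2}\mathbf C^{-1}\mathbf A\mathbf g .
\]
We have $\|\mathbf J\|\le2|z|$ and $\|\mathbf J\|_{\HS}^2\le C|z|^2v$. The block structure gives $\tr\mathbf{LA}=0$ and $\tr(\mathbf{LA})^2=2\widetilde V$, where $\widetilde V=\tr(A^\top\widetilde\Lambda A\widetilde\Lambda')$. Consequently,
\begin{align*}
\tr\mathbf J&=-z^2\tr\mathbf{ALA}+O(|z|^2|\sigma|v),\\
\sum_{k\ge2}k^{-1}\tr\mathbf J^k&=z^2\widetilde V+O(|z|^3v),\\
\mathbf b^\top(\Id-\mathbf J)^{-1}\mathbf b&=\mathbf g^\top\mathbf{ALA}\mathbf g+O\bigl((|z|+|\sigma|)|\mathbf{Ag}|^2\bigr).
\end{align*}
Therefore
\begin{equation}\label{eq:R}
\E_{\mathbf g_1,\mathbf g_2}\mathcal E=m_\sigma(\mathbf g)\,e^{z^2V/2+\mathcal R},\qquad
|\mathcal R|\le C|z|^2\bigl(\Theta+(|z|+|\sigma|)v\bigr),
\end{equation}
where
\[
\Theta=|\widetilde V-V|+\bigl|\mathbf g^\top\mathbf{ALA}\mathbf g-\tr\mathbf{ALA}\bigr|+\bigl||\mathbf{Ag}|^2-\tr\mathbf A^2\bigr|.
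\]

We claim that
\begin{equation}\label{eq:Theta}
\E e^{\mu\Theta}\le Ce^{C\mu^2v}\qquad\text{for }0\le\mu\le c',
\end{equation}
with an absolute constant $c'$. For the first term of $\Theta$, write
\[
\widetilde V-V=\tr\bigl[(\widetilde\Lambda-\Lambda)A\widetilde\Lambda'A^\top\bigr]+\tr\bigl[(\widetilde\Lambda'-\Lambda')A^\top\Lambda A\bigr].
\]
Apply \eqref{eq:conc} to each trace, conditionally on the other side. For the second term, note that $\mathbf{ALA}=\operatorname{diag}(A\widetilde\Lambda'A^\top,A^\top\widetilde\Lambda A)$. The first block is independent of $g$, and the second is independent of $g'$. So this term consists of two conditionally centered Gaussian quadratic forms. The third term is a centered Gaussian quadratic form. All the matrices involved have operator norm at most one and squared Hilbert--Schmidt norm at most $2v$. H\"older's inequality now gives \eqref{eq:Theta}.

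We have $\E m_\sigma(\mathbf g)=1$ and $\E m_\sigma(\mathbf g)^2=\det(\Id-\sigma^2\mathbf A^2)^{-1/2}\le e^{C\sigma^2v}$. Put $\mu_0=\mu+|\sigma|$. Apply Jensen's inequality for the probability measure $m_\sigma(\mathbf g)\,d\P$, and then Cauchy--Schwarz. If $\mu>0$ and $2\mu_0\le c'$, this gives
\[
\E[m_\sigma e^{\mu\Theta}]\le\bigl(\E[m_\sigma e^{\mu_0\Theta}]\bigr)^{\mu/\mu_0}\le Ce^{C\mu(\mu+|\sigma|)v}.
\]
Take $\mu=C|z|^2$ and use \eqref{eq:R}. With $s=|z|\sqrt v$, we obtain for real $\sigma$
\begin{equation}\label{eq:real}
|F(z,\sigma,\lambda)|\le C\,\bigl\|e^{(\lambda+z^2/2)V}\bigr\|_\infty\,e^{Cs^2(|z|+|\sigma|)}.
\end{equation}

\paragraph*{Step 3. Complex $\sigma$.}
Let $|z|,|\sigma|\le c$. By the singular value decomposition, $A=P^\top P'$ with $P^\top P=(AA^\top)^{1/2}$ and $P'^\top P'=(A^\top A)^{1/2}$. Define the random vector
\[
\alpha=\bigl(\sqrt z\,P(Z+H),\ \sqrt{\sigma-z}\,PZ,\ \sqrt\lambda\,P\Lambda P^\top\bigr),
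\]
where the matrix is regarded as a vector. Define $\alpha'$ in the same way from the primed objects. Then $e^{\lambda V}\mathcal E(z,\sigma)=e^{\langle\alpha,\alpha'\rangle}$. By independence,
\[
F(z,\sigma,\lambda)=\sum_{k\ge0}\frac1{k!}\bigl\langle\E w\alpha^{\otimes k},\ \E w'\alpha'^{\otimes k}\bigr\rangle .
\]
Cauchy--Schwarz gives $|F|^2\le\mathcal S\mathcal S'$, where $\mathcal S'$ is the primed analogue of
\[
\mathcal S=\sum_{k\ge0}\frac1{k!}\bigl|\E w\alpha^{\otimes k}\bigr|^2=\E\bigl[w\overline{w_*}\,e^{\langle\alpha,\overline{\alpha_*}\rangle}\bigr].
\]
Here the star denotes an independent copy.

Conjugating $Z_*$ only changes the sign of an independent Gaussian vector, so it does not affect joint laws. Thus $\mathcal S$ is a value of the function $F$ for the pair $(T,T_*)$ and the matrix $(AA^\top)^{1/2}$. This matrix has the same norms as $A$, and the arguments are the real numbers $(|z|,\,|z|+|\sigma-z|,\,|\lambda|)$. So \eqref{eq:real} applies to $\mathcal S$, and likewise to $\mathcal S'$. We conclude that
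\begin{equation}\label{eq:complex}
|F(z,\sigma,\lambda)|\le Ce^{|\lambda|v+Cs^2}.
\end{equation}

\paragraph*{Step 4. The maximum principle.}
Fix $z$ and $\lambda$ as in the proposition, and put $\Psi(\sigma)=F(z,\sigma,\lambda-z^2/2)$. Since $|e^{\lambda V}|\le e$, \eqref{eq:real} and \eqref{eq:complex} give
\[
\log|\Psi(\sigma)|\le
\begin{cases}
C+Cs^2(|z|+|\sigma|),&\sigma\in[-c,c],\\
C+Cs^2+\ell,&|\sigma|=c.
\end{cases}
\]
On the upper half-disc, $u_1(\sigma)=\operatorname{Re}\sqrt{-i\sigma}$ is harmonic and lies between $\sqrt{|\sigma|/2}$ and $\sqrt{|\sigma|}$. The harmonic measure $u_2(\sigma)$ of the semicircle is at most $C|\sigma|$. The subharmonic function $\log|\Psi|$ is at most $C+Cs^2|z|+Cs^2u_1+\ell u_2$ on the boundary, and hence inside. The lower half-disc is treated in the same way. Thus
\[
\log|\Psi(\sigma)|\le C+Cs^2\bigl(|z|+|\sigma|^{1/2}\bigr)+C\ell|\sigma|,\qquad|\sigma|\le c .
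\]
Apply the Schwarz lemma on the disc of radius $\max\{|z|,\,c(1+s^4+\ell)^{-1}\}$. It gives
\begin{equation}\label{eq:schwarz}
|\Psi(z)-\Psi(0)|\le C|z|(1+s^4+\ell)\,e^{C(|z|^{1/2}s^2+|z|\ell)}.
\end{equation}

By \eqref{eq:diag}, $\Psi(z)=\E[ww'e^{\lambda V}e^{z\xi-z^2V/2}]$. By \eqref{eq:R} with $\sigma=0$, $\Psi(0)=\E[ww'e^{\lambda V}e^{\mathcal R}]$. Taking $\mu=c'v^{-1/2}$ in \eqref{eq:Theta} shows that $\E\Theta^2\le Cv$. So, by Cauchy--Schwarz and \eqref{eq:Theta},
\[
\bigl|\Psi(0)-\E[ww'e^{\lambda V}]\bigr|\le e\,\E\bigl[|\mathcal R|e^{|\mathcal R|}\bigr]\le C|z|(s+s^2)e^{C|z|s^2}.
\]
Adding this to \eqref{eq:schwarz} proves \eqref{eq:key}.\qed

\end{document}
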